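\documentclass[pre,aps]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exact Multiplicity and Stability in a Klein-Gordon Reduction for Oscillons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-harmonic reduction of the cubic Klein-Gordon equation introduced by Stefanov, Stanislavova, Cuevas-Maraver and Kevrekidis. They constructed ground states and gave a stability criterion, which assumes non-degeneracy and smooth dependence on the frequency, and whose sign was evaluated numerically. We find all positive steady states and decide their stability, with no such assumptions. As the frequency grows, the number of these states is exactly one, then two, then one at a single fold, and then zero. All are non-degenerate except the fold, and all are spectrally and orbitally unstable. The ground state jumps at exactly one frequency, from an unstable positive state to the orbitally stable pure third harmonic. For the latter we also obtain the spectral stability threshold in closed form. The main step is a proof that the solution curve turns in the same direction at every degenerate point.
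\end{abstract}

\maketitle

\section{Introduction}

Oscillons are localized, nearly time-periodic excitations of real scalar fields. One of their simplest settings is the focusing cubic Klein-Gordon equation, considered by Kosevich and Kovalev \cite{KK} and more recently by Barashenkov and Alexeeva \cite{BA}. Higher harmonics resonate with the continuous spectrum, so exactly periodic localized solutions are not expected in general \cite{SK,GGSZ}. This motivates models that retain only a few harmonics.

Stefanov, Stanislavova, Cuevas-Maraver and Kevrekidis \cite{SSCK} derived such a model for the first and third harmonics. They constructed its ground states variationally. Their main stability result \cite[Theorem II.4]{SSCK} is a criterion of Vakhitov-Kolokolov type \cite{VK}: \emph{if} the ground state is non-degenerate and depends smoothly on the frequency, then it is spectrally stable exactly when a certain charge is decreasing. The two hypotheses were not verified. The monotonicity of the charge, the number of solutions, and whether the ground state contains the first harmonic at all were examined numerically.

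A related Schr\"odinger system, with unequal dispersion coefficients, describes optical third-harmonic generation \cite{SBK}. Oliveira and Pastor \cite{OP} proved existence of its ground states and, in one dimension, their stability at a particular parameter value. For cubic systems without the resonant term, a sharp threshold between semi-trivial and fully nontrivial ground states is due to Mandel \cite{Mandel}. For the quadratic system of second-harmonic generation, uniqueness and non-degeneracy were proved by Lopes \cite{Lopes} on the line, and recently by Chen and Wang \cite{CW} in dimensions up to five. Those proofs show that the linearization is always invertible on symmetric functions, and then continue from equal masses. In the model of \cite{SSCK}, both invertibility and uniqueness fail.

In this work we determine the full set of positive steady states of that model, together with their spectral and nonlinear stability. In particular, we prove the hypotheses of \cite[Theorem II.4]{SSCK} wherever they are true, and we find the sign in the criterion. We follow the strategy of Korman, Li and Ouyang \cite{KLO} for scalar equations, which is to fix the direction of turning at every degenerate solution. The new ingredients are a sliding argument, which makes the kernel element monotone relative to the solution, and an identity that isolates the resonant term. All proofs are analytical.

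The paper is organized as follows. Section II introduces the model and states the results, and Section III collects some tools. Section IV classifies the waves, and Section V treats their stability. Section VI compares the results with the computations of \cite{SSCK}, and Section VII lists what remains open.

\section{Model Setup}

In the equation $z_{tt}-z_{xx}+4z-2z^3=0$, put $z=ue^{i\om t}+ve^{3i\om t}+\mathrm{c.c.}$ and discard the higher harmonics. With $\mu:=4-9\om^2$, this gives the system of \cite{SSCK},
\begin{equation}\label{sys}
\begin{cases}
u_{tt}+2i\om u_t-u_{xx}+(4-\om^2)u=6|u|^2u+6\bar u^2v+12|v|^2u,\\
v_{tt}+6i\om v_t-v_{xx}+\mu v=2u^3+12|u|^2v+6|v|^2v .
\end{cases}
\end{equation}
Conjugation reverses the sign of $\om$, so we take $\om\ge0$. Real steady states $(\phi,\psi)\in H^1(\R)^2$ solve
\begin{equation}\label{prof}
\begin{cases}
-\phi''+(4-\om^2)\phi=6\phi^3+6\phi^2\psi+12\phi\psi^2,\\
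-\psi''+\mu\psi=2\phi^3+12\phi^2\psi+6\psi^3 .
\end{cases}
\end{equation}
A solution is \emph{positive} if $\phi,\psi>0$. There is none for $\om\ge\frac23$, since $\psi$ would be strictly concave. For $\om<\frac23$ there is always the \emph{semi-trivial} solution
\[
(0,\psi_\om),\qquad \psi_\om(x)=\sqrt{\mu/3}\,\sech(\sqrt\mu\,x).
\]
Two explicit frequencies will appear:
\begin{equation}\label{freq}
\om_H=\sqrt{\frac{23-\sqrt{17}}{72}}=0.5120\ldots,\qquad
\om_0=\sqrt{\frac{25-\sqrt{17}}{76}}=0.5241\ldots
\end{equation}

\begin{theorem}[Exact number of positive oscillons]\label{T1}
There is $\om_+\in(\om_0,0.536)$ such that, up to translation, \eqref{prof} has
\begin{itemize}
\item exactly one positive solution if $0\le\om\le\om_0$ or $\om=\om_+$,
\item exactly two if $\om_0<\om<\om_+$,
\item none if $\om>\om_+$.
\end{itemize}
They are bell-shaped. They form two smooth branches, $\Gamma_1$ over $[0,\om_+)$ and $\Gamma_2$ over $(\om_0,\om_+)$, which meet in a quadratic fold at $\om_+$. The branch $\Gamma_2$ tends to $(0,\psi_{\om_0})$ as $\om\downarrow\om_0$.
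\end{theorem}

Next, let
\begin{align*}
I[u,v]&=\int_\R|u'|^2+|v'|^2+(4-\om^2)|u|^2+\mu|v|^2,\\
J[u,v]&=\int_\R 3|u|^4+3|v|^4+12|u|^2|v|^2+4\Re(\bar u^3v).
\end{align*}
A \emph{ground state} is a nonzero, nonnegative solution of \eqref{prof} that maximizes $J/I^2$. One exists for each $\om<\frac23$, by \cite[Proposition IV.1]{SSCK}.

\begin{theorem}[Ground states]\label{T2}
There is $\om_*\in(\om_0,\om_+)$ such that, up to translation, the ground state is the solution on $\Gamma_1$ if $\om<\om_*$, and is $(0,\psi_\om)$ if $\om_*<\om<\frac23$. At $\om_*$, the ground states are exactly these two solutions.
\end{theorem}

\subsection{Linearization around the steady states}

Write $(u,v)=(\phi,\psi)+e^{\la t}(\vec p+i\vec q\,)$ and $N=\diag(1,3)$. The eigenvalue problem is
\begin{equation}\label{pencil}
(\ch_++\la^2)\vec p=2\om\la N\vec q,\qquad (\ch_-+\la^2)\vec q=-2\om\la N\vec p,
\end{equation}
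where $\ch_\pm=-\p_{xx}+\diag(4-\om^2,\mu)-6\mathcal V_\pm$ and
\[
\mathcal V_+=\begin{pmatrix}3\phi^2+2\phi\psi+2\psi^2&\phi^2+4\phi\psi\\ \phi^2+4\phi\psi&2\phi^2+3\psi^2\end{pmatrix},\qquad
\mathcal V_-=\begin{pmatrix}\phi^2-2\phi\psi+2\psi^2&\phi^2\\ \phi^2&2\phi^2+\psi^2\end{pmatrix}.
\]
The operator called $\ch$ in \cite{SSCK} is $\ch_+\oplus\ch_-$. We write $n(\ch)$ for its number of negative eigenvalues. A wave is \emph{non-degenerate} if $\ker\ch_+$ is spanned by $(\phi',\psi')$ and $\ker\ch_-$ by $(\phi,3\psi)$.

\begin{theorem}[Non-degeneracy]\label{T3}
Every positive solution other than the fold is non-degenerate. Moreover, $n(\ch)=1$ on $\Gamma_1$ and $n(\ch)=2$ on $\Gamma_2$.
\end{theorem}

\subsection{Stability of the waves}

Since $H^1(\R)$ is an algebra, \eqref{sys} is locally well posed for $(u,v,u_t,v_t)\in\mathcal X:=(H^1)^2\times(L^2)^2$. It is invariant under translations and under $(u,v)\mapsto(e^{i\vartheta}u,e^{3i\vartheta}v)$.

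\begin{definition}
A steady state is spectrally stable if \eqref{pencil} has no eigenvalue with $\Re\la>0$. It is orbitally stable if, for every $\varepsilon>0$, all solutions starting close enough to it in $\mathcal X$ remain for all $t\ge0$ within $\varepsilon$ of its orbit under these symmetries.
\end{definition}

\begin{theorem}[Stability]\label{T4}
\begin{enumerate}
\item[(a)] Every positive steady state has a real eigenvalue $\la>0$ and is orbitally unstable. Along $\Gamma_1$,
\[
\p_\om\Big(\om\int_\R(\phi^2+9\psi^2)\,dx\Big)>0 .
\]
\item[(b)] The state $(0,\psi_\om)$ is spectrally stable if and only if $\om\ge\om_H$. It is orbitally stable for $\om_0<\om<\frac23$. It is orbitally unstable for $\om<\om_H$, and also for $\om=\om_0$.
\end{enumerate}
\end{theorem}

Since $\om_*>\om_0$, Theorems \ref{T2} and \ref{T4} settle the stability of all ground states.

\begin{corollary}
The ground state is spectrally and orbitally unstable for $0\le\om<\om_*$, and spectrally and orbitally stable for $\om_*<\om<\frac23$. At $\om_*$, the positive ground state is unstable and the semi-trivial one is stable, in both senses.
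\end{corollary}

\section{Preliminaries}

We write $\|\cdot\|$ and $\dpr\cdot\cdot$ for the $L^2$ norm and product, and $y_-=\max(-y,0)$. For $\om<\frac23$, solutions of \eqref{prof} are smooth and decay exponentially, as do their derivatives.

\subsection{Bifurcation and spectral facts}

Let $\mathcal G(\ka,\Phi)$ be a smooth map between Banach spaces. Suppose that, at one of its zeros, $\mathcal G_\Phi$ is Fredholm of index zero with kernel spanned by $h$. We use two theorems of Crandall and Rabinowitz \cite{CR71,CR73}.
\begin{enumerate}
\item[(CR1)] If $\mathcal G_\ka\notin\operatorname{Ran}\mathcal G_\Phi$, the nearby zeros form a smooth curve $(\ka(t),\Phi(t))$ with $\dot\ka(0)=0$ and $\dot\Phi(0)=h$.
\item[(CR2)] If this $\Phi$ is a zero for every $\ka$, and $\mathcal G_{\ka\Phi}h\notin\operatorname{Ran}\mathcal G_\Phi$, the other nearby zeros form a smooth curve with $\dot\Phi(0)=h$.
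\end{enumerate}

The operator $-\p_{xx}+1-6\sech^2x$ has one negative eigenvalue, and its kernel is spanned by $(\sech x)'$. The operator $-\p_{xx}-4\sech^2x$ has lowest eigenvalue $-\ka_0$, with eigenfunction $\chi$, where
\begin{equation}\label{PT}
\chi=\sech^\nu x,\qquad \nu=\frac{\sqrt{17}-1}2,\qquad \ka_0=\nu^2=\frac{9-\sqrt{17}}2 .
\end{equation}

We also use the following standard rank-one criterion. Let $T$ be self-adjoint and invertible, with $n(T)=1$, and let $\gamma\geq0$. Then the form $\dpr{Th}h+\gamma\dpr\xi h^2$ is positive definite if $1+\gamma\dpr{T^{-1}\xi}\xi<0$. It takes negative values if and only if $1+\gamma\dpr{T^{-1}\xi}\xi>0$.

\subsection{From spectral to orbital instability}

The next lemma is the usual argument, cf.\ \cite{GSS2}, in our setting.

\begin{lemma}\label{Lnl}
Let $\om<\frac23$. A spectrally unstable nonzero steady state is orbitally unstable.
\end{lemma}

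\begin{proof}
The perturbation solves $Y_t=\mathcal AY+O(\|Y\|_{\mathcal X}^2)$. Without the potentials $\mathcal V_\pm$, the operator $\mathcal A$ generates a group of isometries in an equivalent norm. The potentials are a compact perturbation on $\mathcal X$. Hence $e^{t\mathcal A}$ has essential growth bound zero, and its growth bound $\sigma>0$ is the real part of an eigenvalue $\la$ \cite[Section IV.2]{EN}. In particular, $\|e^{t\mathcal A}\|\le Ce^{3\sigma t/2}$.

Take an eigenvector $Y_0$ with $\Re Y_0\ne0$, and let $Y(0)=\delta\Re Y_0$. Duhamel's formula and a continuity argument give
\[
\|Y(t)-\delta\Re(e^{\la t}Y_0)\|_{\mathcal X}\le C(\delta e^{\sigma t})^2
\]
as long as $\delta e^{\sigma t}$ is below a fixed small constant. Fix a small $\eta>0$, choose $t_n\to\infty$ with $e^{\la t_n}=e^{\sigma t_n}$, and let $\delta=\eta e^{-\sigma t_n}$. Then $Y(t_n)=\eta\Re Y_0+O(\eta^2)$. The orbit is an embedded surface whose tangent plane lies in $\ker\mathcal A$, while $\Re Y_0\notin\ker\mathcal A$. So the solution is at distance at least $c\eta$ from the orbit at time $t_n$, although $\delta\to0$.
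\end{proof}

\section{Construction and classification of the waves}

Set $(\phi,\psi)(x)=\sqrt{\mu/6}\,(f,g)(\sqrt\mu\,x)$ and $\ka=(4-\om^2)/\mu$. The map $\om\mapsto\ka$ is increasing from $[0,\frac23)$ onto $[1,\infty)$, and it sends $\om_0$ to $\ka_0$. For $\Phi=(f,g)$, the system \eqref{prof} becomes
\begin{equation}\label{red}
\mathcal G(\ka,\Phi):=-\Phi''+\diag(\ka,1)\Phi-\nabla F(\Phi)=0,\qquad
F=\tfrac14(f^4+g^4)+f^2g^2+\tfrac13f^3g .
\end{equation}
The operator $\ch_+$ is unitarily equivalent to $\mu L$, where $L=\mathcal G_\Phi=-\p_{xx}+\diag(\ka,1)-F''(\Phi)$. The semi-trivial solution becomes $(0,G)$, with $G=\sqrt2\sech x$.

\subsection{The shape of positive solutions}

\begin{lemma}\label{Lsym}
After a translation, every positive solution of \eqref{red} is even, with $f',g'<0$ for $x>0$.
\end{lemma}

\begin{proof}
We use moving planes, as in \cite{BS}. For $x>\tau$, let $D_\tau(x)=\Phi(2\tau-x)-\Phi(x)$, and let $e_\tau=(D_\tau)_-$ componentwise. Since $F$ has nonnegative coefficients,
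\[
\nabla F(\Phi(x))-\nabla F(\Phi(2\tau-x))\le F''(\Phi(x))\,e_\tau(x)
\]
componentwise. Testing the equation for $D_\tau$ with $e_\tau$ gives
\begin{equation}\label{mp}
\|e_\tau\|^2_{H^1(\tau,\infty)}\le C\int_\tau^\infty|\Phi|^2|e_\tau|^2 .
\end{equation}
So $e_\tau=0$ for large $\tau$. Let $[\tau_0,\infty)$ be the largest half-line on which $e_\tau=0$. Here $\tau_0$ is finite, because $\Phi(-\infty)=0$.

If $D_{\tau_0}\not\equiv0$, both its components are positive for $x>\tau_0$, by the strong maximum principle. For small $\delta$ and $\tau$ just below $\tau_0$, the function $e_\tau$ is then supported in $[\tau,\tau_0+\delta]\cup[1/\delta,\infty)$. So \eqref{mp} forces $e_\tau=0$, a contradiction. Hence $\Phi$ is even about $\tau_0$ and nonincreasing beyond it. The strong maximum principle for $-\Phi'$ gives the strict inequalities.
\end{proof}

From now on positive solutions are taken even. Put
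\[
\rho=f/g,\qquad \rho_0=\rho(0),\qquad \alpha=-f'/f,\qquad \beta=-g'/g .
\]
Then $-f''+\ka f=V_1f$ and $-g''+g=V_2g$, where
\[
V_1=g^2(2+\rho+\rho^2),\qquad V_2=g^2(1+2\rho^2+\tfrac13\rho^3).
\]
Equivalently,
\begin{equation}\label{ric}
\alpha'=\alpha^2-\ka+V_1,\qquad \beta'=\beta^2-1+V_2 .
\end{equation}
We have $V_1-V_2=g^2R(\rho)$, with $R(\rho)=1+\rho-\rho^2-\frac13\rho^3$. This polynomial has a single positive root $\rho_1<\frac32$, and $R\le\frac54$ on $[0,\infty)$. Finally, the first integral $|\Phi'|^2=\ka f^2+g^2-2F$ gives
\begin{equation}\label{g0}
g(0)^2=\frac{2(1+\ka\rho_0^2)}{P(\rho_0)},\qquad P(\rho)=1+4\rho^2+\tfrac43\rho^3+\rho^4 .
\end{equation}

\begin{lemma}\label{Lshape}
Every positive solution has the following properties.
\begin{enumerate}
\item[(i)] If $\ka=1$, then $\rho\equiv\rho_1$. If $\ka>1$, then $\rho_0<\rho_1$, $\rho'<0$ for $x>0$, and $\rho(\infty)=0$.
\item[(ii)] On $[0,\infty)$ we have $\alpha\ge\beta\ge\tanh x$, $\alpha'>0$ and $\beta'>0$. Also $\alpha(\infty)=\sqrt\ka$, $\beta(\infty)=1$, $\int_0^\infty g^2\le2$, and $\theta:=\alpha'(0)/\beta'(0)\ge1$.
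\item[(iii)] $\ka<21/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=gf'-fg'=g^2\rho'$ and $Z=g^2R(\rho)$. Then $W(0)=W(\pm\infty)=0$ and
\begin{equation}\label{W}
W'=fg\,(\ka-1-Z).
\end{equation}
If $\ka=1$, then $W'$ has the sign of $\rho-\rho_1$. On a maximal interval where $\rho>\rho_1$, the function $W$ would increase strictly, while being $\ge0$ at the left end and $\le0$ at the right end. This is impossible, and $\rho<\rho_1$ is excluded in the same way.

Let $\ka>1$. Since $2R-\rho R'=2+\rho+\frac13\rho^3>0$, at every $x>0$ where $W\ge0$ (that is, $\beta\ge\alpha$) we have
\[
Z'=-g^2\big[\alpha\rho R'+\beta(2R-\rho R')\big]\le-2\alpha Z .
\]
On a maximal interval of $(0,\infty)$ where $W>0$, equation \eqref{W} would require $Z$ to pass from below $\ka-1$ to above it. The last inequality forbids this, so $W\le0$. At an interior zero of $W$ we would have $W'=0$, hence $Z=\ka-1$ and $W''=-fgZ'>0$, which is impossible at a maximum. Thus $\rho'<0$. Also $W'(0)\le0$, so $Z(0)\geq\ka-1>0$ and $\rho_0<\rho_1$. For all $\ka\ge1$ we conclude that $\alpha\ge\beta$ and $\alpha'(0)\ge\beta'(0)$.

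Integrating the two equations once gives
\[
\ka-\alpha^2=\frac2{f^2}\int_x^\infty V_1f|f'|,\qquad 1-\beta^2=\frac2{g^2}\int_x^\infty V_2\,g|g'| .
\]
Now $V_1$ is strictly decreasing, and $V_2/g^2\ge1$ is nonincreasing. Therefore
\begin{equation}\label{ab}
0<\ka-\alpha^2<V_1,\qquad \tfrac12g^2\le1-\beta^2\le\tfrac12V_2 .
\end{equation}
This gives the limits of $\alpha$ and $\beta$, and hence $\rho(\infty)=0$ when $\ka>1$. By \eqref{ric}, $\alpha'>0$ and $\beta'\ge\frac12V_2\ge1-\beta^2\ge\frac12g^2$. The rest of (ii) follows by integration.

For (iii), let $m=\sqrt\ka$. By \eqref{ric} and \eqref{ab},
\begin{align*}
\big(fg^m(\alpha-m\beta)\big)'&=fg^m\big[V_1-mV_2-m(m-1)(1-\beta^2)\big]\\
&\le fg^{m+2}\Big[2-\frac{m(m+1)}2+\rho-(2m-1)\rho^2\Big]
\le fg^{m+2}\Big[2-\frac{m(m+1)}2+\frac1{4(2m-1)}\Big].
\end{align*}
The left side has integral zero over $(0,\infty)$. The last bracket is decreasing in $m$ and negative at $m=1.62$. So $\ka<1.62^2<21/8$.
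\end{proof}

\subsection{The kernel of the linearized operator}

For $h=(fa,gb)$, the equation $Lh=0$ reads
\begin{equation}\label{ker}
-(f^2a')'=A_{11}a+A_{12}b,\qquad -(g^2b')'=A_{12}a+A_{22}b,
\end{equation}
where
\[
A_{11}=2f^4+f^3g,\qquad A_{12}=4f^2g^2+f^3g,\qquad A_{22}=2g^4-\tfrac13f^3g .
\]
All three coefficients are positive, since $\rho<\frac32$. The pair $(\alpha,\beta)$ solves \eqref{ker}, as it corresponds to $h=-\Phi'$. The ratios
\[
k_1=\frac{A_{11}}{A_{12}}=\frac{\rho+2\rho^2}{4+\rho},\qquad k_2=\frac{A_{12}}{A_{22}}=\frac{4\rho^2+\rho^3}{2-\rho^3/3}
\]
vanish at $\rho=0$ and have positive $\rho$-derivatives on $(0,\frac32)$.

\begin{lemma}\label{Lker}
Let $h=(fa,gb)\in\ker L$ not be a multiple of $\Phi'$. After replacing $h$ by $-h$ if necessary, on $(0,\infty)$ we have
\begin{equation}\label{order}
(a/\alpha)'<0<(b/\beta)',\qquad a/\alpha>b/\beta .
\end{equation}
Moreover, $a(0)>0$ and $b(0)=-\theta\rho_0^2\,a(0)$. Hence the odd part of $\ker L$ is spanned by $\Phi'$, and the even part has dimension at most one.
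\end{lemma}

\begin{proof}
Let $d=a/\alpha-b/\beta$ and $j=f^2(a\alpha'-a'\alpha)$. By \eqref{ker}, both $j$ and $-g^2(b\beta'-b'\beta)$ have derivative $-A_{12}\alpha\beta d$. Both vanish at infinity, so they are equal. Thus
\[
(a/\alpha)'=-\frac j{f'^2},\qquad (b/\beta)'=\frac j{g'^2},\qquad d'=-\Big(\frac1{f'^2}+\frac1{g'^2}\Big)j,\qquad j'=-A_{12}\alpha\beta\,d .
\]
If $jd<0$ at some point, then $|j|$ and $|d|$ increase from there on, contradicting $j(\infty)=0$. So $jd\ge0$. Also $(jd)'<0$ unless $j=d=0$. Hence a zero of $jd$ forces $j\equiv d\equiv0$, which makes $h$ a multiple of $\Phi'$. We may therefore assume $j,d>0$, and this is \eqref{order}. Since $j$ decreases,
\[
0<j(0)=f(0)^2\alpha'(0)\,a(0)=-g(0)^2\beta'(0)\,b(0),
\]
which gives the remaining claims.
\end{proof}

We call a positive solution \emph{singular} if $L$ has a nontrivial even kernel, and \emph{regular} otherwise.

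\begin{lemma}\label{L1}
For $\ka=1$ there is exactly one positive solution. It is regular, and $n(L)=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lshape}, $f=\rho_1g$. The system then reduces to the scalar cubic equation, whose even positive solution is determined by $V_1=V_2=G^2$. The matrix $F''(\Phi)$ has the constant eigenvector $(\rho_1,1)$, with eigenvalue $3G^2$. By the trace, its other eigenvalue is $g^2(2\rho_1^2-\rho_1-1)$, which equals $cG^2$ for a constant $c<1$. So $L$ is the direct sum of $-\p_{xx}+1-6\sech^2x$ and a positive definite operator.
\end{proof}

\begin{lemma}\label{Lmono}
Let $\Phi$ be singular, and let $h=(fa,gb)\in\ker L$ be even, with $a(0)=1$. Then $a'\le0$ and $b'\le0$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
By Lemma \ref{L1}, $\ka>1$. By \eqref{order}, $a$ and $b$ have finite limits $a_\infty$ and $b_\infty$. Integrating \eqref{ker} from infinity,
\[
\frac{a'}{\alpha'}=\frac{\int_x^\infty A_{12}(k_1a+b)}{\int_x^\infty A_{12}(k_1\alpha+\beta)},\qquad
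\frac{b'}{\beta'}=\frac{\int_x^\infty A_{22}(k_2a+b)}{\int_x^\infty A_{22}(k_2\alpha+\beta)} .
\]
Since $k_i\to0$ and $\beta\to1$, both quotients tend to $b_\infty$. Both vanish at $x=0$. So
\[
c=\sup_{x\ge0}\max\big(a'/\alpha',\,b'/\beta'\big)
\]
is finite and nonnegative. The functions $\tilde a=a-c\alpha$ and $\tilde b=b-c\beta$ are nonincreasing, solve \eqref{ker}, and satisfy $\tilde a/\alpha>\tilde b/\beta$. We must show that $c=0$.

First, $c>b_\infty$. Otherwise $c=b_\infty$, so $\tilde b$ decreases to zero and $\tilde b\ge0$. But $b/\beta$ increases strictly to $b_\infty$, which gives $\tilde b<0$.

Hence, if $c>0$, the supremum is attained at some $x_1\in(0,\infty)$. Suppose it is attained by $a'/\alpha'$. Then $\Theta=-f^2\tilde a'\ge0$ vanishes at $x_1$, and so does $\Theta'=A_{12}(k_1\tilde a+\tilde b)$. Together with $\tilde a/\alpha>\tilde b/\beta$, this gives $\tilde a(x_1)>0$. Since $\rho'(x_1)<0$, we have $\p_xk_1<0$ there, and so at $x_1$
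\[
\Theta''=A_{12}\big((\p_xk_1)\tilde a+k_1\tilde a'+\tilde b'\big)<0 .
\]
This is impossible at a minimum. If the supremum is attained by $b'/\beta'$, the same argument applies to $\Theta=-g^2\tilde b'$, with $A_{22},k_2$ in place of $A_{12},k_1$.
\end{proof}

\subsection{The direction of turning}

The following is the key step. In this subsection, integrals without limits are over $(0,\infty)$.

\begin{proposition}\label{Pfold}
In the setting of Lemma \ref{Lmono},
\[
\int f^2a>0\qquad\text{and}\qquad \mathcal C:=\int F'''(\Phi)[h,h,h]<0 .
\]
\end{proposition}

\begin{proof}
By Lemmas \ref{Lker} and \ref{Lmono}, $a\le1$ and $b\le-\theta\rho_0^2<0$. Pairing the scaling identity $L(\Phi+x\Phi')=-2(\ka f,g)$ with $h$ gives
\begin{equation}\label{scal}
\ka\int f^2a=\int g^2|b|>0 .
\end{equation}
This is the first claim. We prove the second in four steps.

\emph{Step 1: an identity.} Direct expansion shows that
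\begin{align*}
F'''[h,h,h]&=(6f^4+2f^3g)a^3+(12f^2g^2+6f^3g)a^2b+12f^2g^2ab^2+6g^4b^3\\
&=3a^2(A_{11}a+A_{12}b)+3b^2(A_{12}a+A_{22}b)-f^3g\,(a-b)^3 .
\end{align*}
By \eqref{ker}, the middle term has integral $6\int g^2b\,b'^2\le0$. Also $(a-b)^3>a^3$. Write
\[
A_{11}a+A_{12}b=f^3g\,\zeta,\qquad \zeta=(1+2\rho)a+(1+4/\rho)b .
\]
The first equation in \eqref{ker} gives $\int f^3g\,\zeta=0$. We have thus shown that
\begin{equation}\label{C}
\mathcal C<\int f^3g\,a^2(3\zeta-a),\qquad \int f^3g\,\zeta=0 .
\end{equation}

\emph{Step 2: a pointwise bound.} Where $a<0$, we have $\zeta\le a$. Where $a\ge0$, the bounds $\rho\le\rho_0$, $a\le1$ and $b\le-\theta\rho_0^2$ give
\begin{equation}\label{eps}
\zeta\le\epsilon a,\qquad \epsilon:=1+2\rho_0-(4+\rho_0)\rho_0\theta .
\end{equation}
If $\epsilon\le\frac13$, the first integrand in \eqref{C} is nonpositive everywhere, and we are done. Assume from now on that $\epsilon>\frac13$.

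\emph{Step 3: $\rho_0$ is small.} Since $\theta\ge1$, we have $\frac13<1-2\rho_0-\rho_0^2$, so $\rho_0<\frac3{10}$. We claim that $\theta\ge\frac43$. By \eqref{ric} and \eqref{g0}, this is equivalent to
\[
\tfrac43(1+\ka\rho_0^2)B\ge(\ka-\tfrac43)P(\rho_0),\qquad B=1+\tfrac32\rho_0-\tfrac52\rho_0^2-\tfrac23\rho_0^3 .
\]
Both sides are affine in $\ka$, and $1\le\ka<\frac83$, so it suffices to check the endpoints. At $\ka=1$ the inequality holds because $B>0$. At $\ka=\frac83$ it holds because
\begin{align*}
(1+\tfrac83\rho_0^2)B-P(\rho_0)&=\rho_0\big(\tfrac32-\tfrac{23}6\rho_0+2\rho_0^2-\tfrac{23}3\rho_0^3-\tfrac{16}9\rho_0^4\big)\\
&\ge\rho_0\,(1.5-1.15-0.207-0.0144)>0 .
\end{align*}
Returning to \eqref{eps}, we obtain
\begin{equation}\label{small}
3\epsilon\le3-10\rho_0,\qquad\text{and hence}\qquad\rho_0<\tfrac15 .
\end{equation}

\emph{Step 4: $a$ is almost constant.} Integrating the first equation in \eqref{ker} twice,
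\[
1-a_\infty=\int K\,g^2\big[(4+\rho)|b|-(\rho+2\rho^2)a\big],\qquad K(x)=f(x)^2\int_0^x f(y)^{-2}\,dy .
\]
Since $\alpha\ge\tanh x$ and $x\le\sinh x$,
\[
K\le\sech^2x\int_0^x\cosh^2y\,dy\le\tfrac12\tanh x\,(1+\sech x)\le\tfrac{3\sqrt3}8<\tfrac23 .
\]
By \eqref{scal} and Lemma \ref{Lshape}, $\int g^2|b|\le\ka\rho_0^2\int g^2\le\frac{21}4\rho_0^2$. Using also $a\ge a_\infty$ and $\rho<\frac15$,
\[
1-a_\infty\le\tfrac23\cdot\tfrac{21}5\cdot\tfrac{21}4\,\rho_0^2+\tfrac23\cdot\tfrac7{25}\cdot2\,(a_\infty)_-
\le15\rho_0^2+\tfrac12(a_\infty)_- .
\]
As $15\rho_0^2<\frac35$, this excludes $a_\infty\le0$. Therefore
\[
0<1-15\rho_0^2\le a_\infty\le a\le1 .
\]
Now use $\int f^3g\,\zeta=0$, the bound \eqref{eps}, and $0\le a^2-a_\infty^2\le(1-a_\infty^2)a^2$:
\[
3\int f^3g\,\zeta a^2=3\int f^3g\,\zeta\,(a^2-a_\infty^2)\le3\epsilon(1-a_\infty^2)\int f^3g\,a^3 .
\]
The function $30\rho-225\rho^3$ increases on $[0,\frac15]$. So, by \eqref{small},
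\[
3\epsilon(1-a_\infty^2)\le\rho_0(3-10\rho_0)\cdot(30\rho_0-225\rho_0^3)\le\tfrac9{40}\cdot\tfrac{21}5<1 .
\]
Together with \eqref{C}, this gives $\mathcal C<0$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T3}}

We regard $\mathcal G$ as a map from $\R\times(H^2_{\rm even})^2$ to $(L^2_{\rm even})^2$. Let $\Sigma$ be the set of its positive zeros with $\ka\ge1$, and let $O=(\ka_0,(0,G))$.

\emph{Positivity is an open condition.} A solution close to a point of $\Sigma$ is positive on a large interval and small outside it. Testing the first equation with $f_-$, and then the second with $g_-$, gives $f,g\ge0$. The maximum principle then gives $f,g>0$.

\emph{The set $\Sigma\cup\{O\}$ is compact.} By Lemma \ref{Lshape} and \eqref{g0}, $\ka$ is bounded, $g(0)$ is bounded above and away from zero, and $f\le\frac32g\le\frac32g(0)\sech x$. With the equation, this gives precompactness. A limit of points $(\ka_n,\Phi_n)\in\Sigma$ is either positive or has $\Phi=(0,G)$. In the second case, $f_n/f_n(0)\le\sech x$ converges along a subsequence to a positive decaying solution of $-y''+\ka y=4\sech^2x\,y$. Hence $\ka=\ka_0$.

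\emph{Local structure.} Near a regular point, $\Sigma$ is a smooth graph over $\ka$.

At a singular point, $\mathcal G_\ka=(f,0)$ is not orthogonal to $h$, by Proposition \ref{Pfold}. So (CR1) applies. Differentiating \eqref{red} twice along the curve and pairing with $h$ gives
\[
\ddot\ka(0)\int_0^\infty f^2a=\mathcal C<0 .
\]
Thus every singular point is a quadratic fold, with two arms on the side of smaller $\ka$ and no nearby solutions with larger $\ka$. The small eigenvalue of $L$ on even functions has $t$-derivative $-2\mathcal C/\|h\|^2\ne0$. So near the fold both arms are regular, and their Morse indices differ by one.

At $O$, the even kernel of $L$ is spanned by $(\chi,0)$, and (CR2) applies. The bifurcating curve has $f=t\chi+O(t^2)$ and $g=G+O(t^2)$. Pairing the first equation with $\chi$ gives
\[
\ka=\ka_0+t\,\|\chi\|^{-2}\int_\R\chi^3G+O(t^2).
\]
Positive solutions have $t>0$. So, near $O$, they have $\ka>\ka_0$, and there is at most one for each $\ka$.

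\emph{Global structure.} The regular points of $\Sigma$ are partitioned into maximal smooth graphs over intervals of $\ka$, which we call branches. Follow a branch towards smaller $\ka$. It cannot accumulate at a fold, since a fold has no nearby solutions with larger $\ka$. By compactness and maximality, it either reaches $\ka=1$ or converges to $O$. By Lemma \ref{L1}, exactly one branch $\Gamma_1$ does the former. At most one branch does the latter. So there are at most two branches.

Now follow $\Gamma_1$ towards larger $\ka$. It cannot accumulate at $O$, where $\Sigma$ lies only over $\ka>\ka_0$. So it ends at a fold, at some $\ka_+<21/8$. The other arm of this fold belongs to a second branch $\Gamma_2$, which must come from $O$. In particular, $\ka_+>\ka_0$. A second fold would need two further branches, so there is none. Since $\ka=21/8$ corresponds to $\om^2=52/181<0.536^2$, Theorem \ref{T1} is proved.

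The Morse index of $L$ is constant on each branch, and it equals one on $\Gamma_1$ by Lemma \ref{L1}. On $\Gamma_2$ it is therefore zero or two. It is not zero, because $\dpr{L\Phi}\Phi=-8\int_\R F<0$. Finally, \eqref{prof} and an integration by parts give, for $\vec q=(\phi y_1,\psi y_2)$,
\begin{equation}\label{Hm}
\dpr{\ch_-\vec q}{\vec q}=\int_\R\phi^2y_1'^2+\psi^2y_2'^2+2\phi^3\psi\,(3y_1-y_2)^2 .
\end{equation}
So $\ch_-\ge0$, with kernel spanned by $(\phi,3\psi)$. Together with Lemma \ref{Lker}, this proves Theorem \ref{T3}. \qed

\subsection{Proof of Theorem \ref{T2}}

A nonzero, nonnegative solution is either positive or a translate of $(0,G)$. On solutions $I=2J$, so $J/I^2$ is inversely proportional, at fixed $\om$, to the action
\[
S=\int_\R\tfrac12(f'^2+g'^2+\ka f^2+g^2)-F .
\]
The ground states are thus the nonzero, nonnegative solutions of least action. Let $S_0$ be the action of $(0,G)$, which does not depend on $\ka$. Let $S_i(\ka)$ be the action on $\Gamma_i$. Then $S_i'=\frac12\|f\|^2>0$. Since $S_2(\ka)\to S_0$ as $\ka\downarrow\ka_0$, we have $S_2>S_0$, and at the fold $S_1(\ka_+)=S_2(\ka_+)>S_0$.

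At $\ka=\ka_0$, the quotient $J/I^2$ at $(f,g)=(t\chi,G)$ is a constant multiple of
\[
1+\frac{4\int_\R\chi^3G}{3\int_\R G^4}\,t^3+O(t^4).
\]
So $(0,G)$ is not a maximizer there, and $S_1(\ka_0)<S_0$. Hence $S_1-S_0$ changes sign exactly once, at a point of $(\ka_0,\ka_+)$. The corresponding frequency is $\om_*$. \qed

\section{Stability of the waves}

\subsection{Positive states: proof of Theorem \ref{T4}(a)}

Let $\xi=(\phi,9\psi)$ and $\mathcal M=\int_\R(\phi^2+9\psi^2)$. We claim that $h=(\phi,0)$ satisfies
\begin{equation}\label{neg}
\dpr{\ch_+h}h+\frac{4\om^2}{\mathcal M}\dpr\xi h^2<0 .
\end{equation}
By \eqref{prof}, the first term equals $-\int_\R(12\phi^4+6\phi^3\psi)$. For the second, multiply \eqref{W} by $\rho$ and integrate:
\[
(\ka-1)\int_\R f^2=\int_\R f^2g^2R(\rho)-\int_\R g^2\rho'^2\le\frac54\int_\R f^2g^2 .
\]
As $\ka-1=8\om^2/\mu$, this says that $4\om^2\|\phi\|^2\le\frac{15}4\int_\R\phi^2\psi^2$. The functions $\phi^2/\psi^2$ and $\phi^2$ are both nonincreasing in $|x|$. Chebyshev's integral inequality for the measure $\psi^2dx$ therefore gives
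\[
\|\phi\|^2\int_\R\phi^2\psi^2\le\|\psi\|^2\int_\R\phi^4 .
\]
So the second term in \eqref{neg} is at most $4\om^2\|\phi\|^4/(9\|\psi\|^2)\le\frac5{12}\int_\R\phi^4$. This proves \eqref{neg}.

For real $\la>0$, \eqref{Hm} allows us to eliminate $\vec q$ from \eqref{pencil}. The result is $T(\la)\vec p=0$, with the self-adjoint operator
\[
T(\la)=\ch_++\la^2+4\om^2\la^2N(\ch_-+\la^2)^{-1}N .
\]
As $\la\downarrow0$, the operator $\la^2(\ch_-+\la^2)^{-1}$ converges strongly to the orthogonal projection onto $(\phi,3\psi)$. So $\dpr{T(\la)h}h$ tends to the left side of \eqref{neg}, and $T(\la)$ has negative spectrum for small $\la$. For large $\la$ it is positive definite. By continuity, the bottom of its spectrum is zero for some $\la>0$. Since $T(\la)\ge\ch_+$, the essential spectrum of $T(\la)$ lies in $[\mu,\infty)$, so this zero is an eigenvalue. Thus \eqref{pencil} has an eigenvalue $\la>0$, and Lemma \ref{Lnl} gives orbital instability.

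On $\Gamma_1$, the operator $\ch_+$ is invertible on even functions and has one negative eigenvalue. Differentiating \eqref{prof} gives $\ch_+\p_\om(\phi,\psi)=2\om\xi$. By \eqref{neg} and the rank-one criterion,
\[
\p_\om(\om\mathcal M)=\mathcal M+4\om^2\dpr{\ch_+^{-1}\xi}\xi>0 . \qed
\]

\subsection{The semi-trivial state: proof of Theorem \ref{T4}(b)}

Write $\psi=\psi_\om$ and $v=\psi+r+is$. The linearized equations for $u$ and $v$ decouple.

\emph{The first harmonic.} Its equation is $u_{tt}+2i\om u_t+\mathcal Bu=0$, where
\[
\mathcal B=-\p_{xx}+4-\om^2-4\mu\sech^2(\sqrt\mu\,x),\qquad \inf\operatorname{spec}\mathcal B=4-\om^2-\ka_0\mu=\mu(\ka-\ka_0).
\]
So $\la$ is an eigenvalue of this block exactly when $-(\la\pm i\om)^2$ is an eigenvalue of $\mathcal B+\om^2$, for one of the signs. There is one with $\Re\la>0$ if and only if $\mathcal B+\om^2$ has a negative eigenvalue. This means $\ka_0\mu>4$, that is, $\om<\om_H$. In that case
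\begin{equation}\label{quartet}
\la=\pm\sqrt{\ka_0\mu-4}\pm i\om
\end{equation}
are eigenvalues, and Lemma \ref{Lnl} gives orbital instability.

\emph{The third harmonic.} This block is the linearization at a scalar Klein-Gordon standing wave, whose stability theory is classical \cite{Shatah,GSS1}. We derive the form we need. The system \eqref{sys} conserves
\[
E=\tfrac12\big(\|u_t\|^2+\|v_t\|^2+I[u,v]-J[u,v]\big),\qquad
Q=\int_\R\Im(\bar uu_t+3\bar vv_t)+\om(|u|^2+9|v|^2).
\]
Let $\mathcal E=E-E_0+M(Q-Q_0)^2$, where $E_0,Q_0$ are the values at the wave and $M>0$. The wave is a critical point of $\mathcal E$. The quadratic part of $\mathcal E$ there is $\frac12(\|u_t\|^2+\dpr{\mathcal Bu}u+\mathcal Q)$, with
\[
\mathcal Q=\|r_t\|^2+\|s_t\|^2+\dpr{\ell_+r}r+\dpr{\ell_-s}s+18M\big(\dpr\psi{s_t}+6\om\dpr\psi r\big)^2 .
\]
Here $\ell_+=-\p_{xx}+\mu-18\psi^2$, and $\ell_-=-\p_{xx}+\mu-6\psi^2\ge0$ has kernel spanned by $\psi$.

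Minimizing the terms containing $s_t$ leaves $\gamma_M\dpr\psi r^2$, where $\gamma_M\to36\om^2/\|\psi\|^2$ as $M\to\infty$. From $\ell_+\p_\mu\psi=-\psi$ and $\|\psi\|^2=\frac23\sqrt\mu$ we get $\dpr{\ell_+^{-1}\psi}\psi=-\|\psi\|^2/(4\mu)$. For $\om\ge\om_H$ we have $9\om^2>\mu$, so the rank-one criterion applies on even functions when $M$ is large. Fix such an $M$. Then $\mathcal Q\ge0$, and its kernel consists of the stationary directions $r=\psi'$ and $s=\psi$. As $\mathcal Q$ is a compact perturbation of a coercive form, it is coercive on $\{r\perp\psi',\ s\perp\psi\}$.

The linearized flow conserves $\mathcal Q$. A growing mode tends to zero as $t\to-\infty$, so it would lie in the kernel of $\mathcal Q$, which is impossible. Hence the wave is spectrally stable for $\om\ge\om_H$.

If $\om>\om_0$, then $\mathcal B$ is also positive definite. Choosing the translation and phase so that $r\perp\psi'$ and $s\perp\psi$, we find that $\mathcal E$ is comparable to the squared distance from the orbit, in a neighborhood of the orbit. Conservation of $\mathcal E$ gives orbital stability.

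\emph{The endpoint $\om=\om_0$.} We use a Lyapunov function argument, as was done for degenerate semi-trivial Schr\"odinger waves in \cite{CO,KO}. Now $\mathcal B\ge0$ has a positive kernel element $\chi_0$, with $\|\chi_0\|=1$. Put $c_0=\int_\R\chi_0^3\psi>0$. For small $\delta>0$, the even data $(u,v,u_t,v_t)=(\delta\chi_0,\psi,0,0)$ have
\[
\mathcal E=-2c_0\delta^3+O(\delta^4)<0 .
\]
Suppose that the solution stays in a sufficiently small neighborhood of the orbit for all $t\ge0$. Define
\[
w_1=\int_\R\Big(u+\frac{u_t}{2i\om}\Big)\chi_0,\qquad w_3=\|\psi\|^{-2}\int_\R v\psi,\qquad \Lambda=\Im(w_1^3\bar w_3).
\]
Then $\Lambda$ is bounded in time and invariant under the phase symmetry.

At any given time, rotate the phase so that $w_3>0$. Then $s\perp\psi$, and $r\perp\psi'$ by evenness. Write $u=w\chi_0+u_\perp$ with $u_\perp\perp\chi_0$, and let $\varrho=\|(u_\perp,v-\psi,u_t,v_t)\|_{\mathcal X}$. Coercivity gives $\mathcal E\ge c\varrho^2-C(|w|+\varrho)^3$. Since $\mathcal E<0$ and $w_1=w+O(\varrho)$, it follows that
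\begin{equation}\label{trap}
\varrho^2+|\mathcal E|\le C|w_1|^3 .
\end{equation}
Using \eqref{sys}, $\mathcal B\chi_0=0$ and \eqref{trap},
\[
2i\om\,\dot w_1=\int_\R\big[6\bar u^2v+6|u|^2u+12(|v|^2-\psi^2)u\big]\chi_0=6c_0\bar w_1^2+O(|w_1|^{5/2}).
\]
Also $|w_3-1|+|\dot w_3|=O(|w_1|^{3/2})$. Therefore
\[
\dot\Lambda=-\frac{9c_0}\om|w_1|^4+O(|w_1|^{9/2})\le-c\,|\mathcal E|^{4/3}
\]
for all $t\geq 0$. This contradicts the boundedness of $\Lambda$, so the wave is orbitally unstable. \qed

\section{Comparison with earlier numerical results}

The computations in \cite[Section VI]{SSCK} place the stabilization of the semi-trivial branch at $\om=0.5121$ and its collision with the two-harmonic branch at $0.5242$. These agree with \eqref{freq} to within $10^{-4}$, and \eqref{quartet} is the complex quartet seen there. The reported change of maximizer at $0.5316$ and fold at $0.5323$ are consistent with
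\[
0.5241<\om_0<\om_*<\om_+<0.536 .
\]
Theorem \ref{T1} shows that those computations missed no positive solutions.

Our results also amend two statements in the arXiv version of \cite{SSCK}. Its Theorem II.1 asserts a solution with two positive components for all $|\om|<\frac23$. This holds exactly for $|\om|\le\om_+$. Beyond that value one must allow $\phi\equiv0$, a possibility already raised in the remark after its Proposition IV.1. Its Section VI also describes the maximizer as unstable on both branches. In fact the semi-trivial maximizer is stable, in agreement with the spectra shown there.

\section{Conclusions and Future Challenges}

We have replaced the conditional criterion of \cite{SSCK} by a complete description of the positive steady states and ground states of \eqref{sys}. The positive states form one curve with one fold, and each of them is unstable. A ground state is stable exactly when it contains only the third harmonic.

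Several questions remain. For $\om_H\le\om<\om_0$, the semi-trivial state is spectrally stable but is not a ground state, and we have not decided its orbital stability. We have not treated the states with $\phi<0<\psi$ found numerically in \cite{SSCK}. Finally, our theorems concern the reduced system, and make no claim about the untruncated equation. It would be interesting to know whether, for truncations with more harmonics, every positive state containing at least two of them is unstable.

\begin{thebibliography}{99}

\bibitem{KK} A. M. Kosevich and A. S. Kovalev, Sov. Phys. JETP \textbf{40}, 891 (1975).

\bibitem{BA} I. V. Barashenkov and N. V. Alexeeva, \emph{Variational formalism for the Klein-Gordon oscillon}, arXiv:2310.20345.

\bibitem{SK} H. Segur and M. D. Kruskal, Phys. Rev. Lett. \textbf{58}, 747 (1987).

\bibitem{GGSZ} O. M. L. Gomide, M. Guardia, T. M. Seara, and C. Zeng, Invent. Math. \textbf{240}, 661 (2025).

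\bibitem{SSCK} A. G. Stefanov, M. Stanislavova, J. Cuevas-Maraver, and P. G. Kevrekidis, \emph{On a Klein-Gordon reduction for oscillons}, arXiv:2508.12142. Statement numbers refer to the arXiv version.

\bibitem{VK} N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. \textbf{16}, 783 (1973).

\bibitem{SBK} R. A. Sammut, A. V. Buryak, and Yu. S. Kivshar, J. Opt. Soc. Am. B \textbf{15}, 1488 (1998).

\bibitem{OP} F. Oliveira and A. Pastor, \emph{On a Schr\"odinger system arizing in nonlinear optics}, arXiv:1810.08231.

\bibitem{Mandel} R. Mandel, Nonlinear Differ. Equ. Appl. \textbf{22}, 239 (2015).

\bibitem{Lopes} O. Lopes, Electron. J. Differential Equations \textbf{2009}, No. 162 (2009).

\bibitem{CW} R. Chen and J. Wang, \emph{Uniqueness and nondegeneracy of positive solutions for a quadratic Schr\"odinger system}, arXiv:2612.05010.

\bibitem{KLO} P. Korman, Y. Li, and T. Ouyang, Proc. Roy. Soc. Edinburgh Sect. A \textbf{126}, 599 (1996).

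\bibitem{CR71} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. \textbf{8}, 321 (1971).

\bibitem{CR73} M. G. Crandall and P. H. Rabinowitz, Arch. Rational Mech. Anal. \textbf{52}, 161 (1973).

\bibitem{GSS2} M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. \textbf{94}, 308 (1990).

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations} (Springer, New York, 2000).

\bibitem{BS} J. Busca and B. Sirakov, J. Differential Equations \textbf{163}, 41 (2000).

\bibitem{Shatah} J. Shatah, Comm. Math. Phys. \textbf{91}, 313 (1983).

\bibitem{GSS1} M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. \textbf{74}, 160 (1987).

\bibitem{CO} M. Colin and M. Ohta, \emph{Bifurcation from semi-trivial standing waves and ground states for a system of nonlinear Schr\"odinger equations}, arXiv:1102.1545.

\bibitem{KO} S. Kawahara and M. Ohta, \emph{Instability of standing waves for a system of nonlinear Schr\"odinger equations in a degenerate case}, arXiv:1602.01201.

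\end{thebibliography}

\end{document}
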